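\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SISO}{\mathrm{SISO}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Cas}{\mathrm{Cas}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Superstring}{\mathrm{Superstring}}
\newcommand{\Twobrane}{2\text{-}\mathrm{Brane}}
\newcommand{\half}{\tfrac12}
\newcommand{\define}[1]{{\bf\boldmath #1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
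\numberwithin{equation}{section}

\title{Conformal Symmetry, Supersymmetry and\\ Higher Extensions of the Poincar\'e Supergroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huerta extended the Poincar\'e supergroup to a Lie 2-supergroup in dimensions 3, 4, 6 and 10, and to a Lie 3-supergroup in dimensions 4, 5, 7 and 11. We classify all such `slim' extensions, in every degree, every dimension $D\ge 3$ and every signature, for any number of supercharges. To do so, we compute the whole cohomology of every supertranslation algebra as a representation of the Lorentz group. The polynomials on the space of spinors form a unitary representation of the conformal algebra, and every cohomology class with a vector argument comes from a multiplet that saturates a unitarity bound.

This settles Huerta's conjecture on Lorentz-invariant cocycles. It is true for 3-cocycles, and for 4-cocycles with a vector argument. It is false for 4-cocycles in general. With minimal spinors, nontrivial invariant 4-cocycles, and nontrivial slim Lie 3-supergroups, exist for Minkowski spacetime of every dimension $D \geq 3$ except 3, 6, 9, 10, 14, 18, 26 and 34.
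\end{abstract}

\section{Introduction}

\subsection{Overview}

A few superspacetimes are known to have higher symmetries. Their Poincar\'e supergroups carry cocycles, built from the normed division algebras, which turn them into Lie 2-supergroups or Lie 3-supergroups. One would like to know whether these are the only examples. Answering this means computing the cohomology of every Poincar\'e supergroup, and the division algebras cannot help, since they describe only finitely many dimensions.

We use conformal symmetry instead, which is available in every dimension. The coboundary operator of a supertranslation algebra multiplies by the components of a vector that is quadratic in a spinor. These multiplication operators and their adjoints generate the conformal algebra. So the cochain complex breaks into pieces, one for each conformal multiplet, and a piece has higher homology only when its multiplet obeys a wave equation or a conservation law. Unitarity makes such multiplets rare, and we can list them all. The superstring cocycle turns out to be the wave equation of a scalar, and the 2-brane cocycle the conservation law of a 2-form current.

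\subsection{Introduction}

Let $V$ be a spacetime of dimension $D\ge3$, and let $S$ be a spinor representation of dimension $N$ with a nondegenerate equivariant bracket $\Sym^2 S\to V$. From these one builds the supertranslation algebra $\T=V\oplus S$, its supergroup $T$, and the Poincar\'e supergroup
\[ \SISO=\Spin(V)\ltimes T. \]
A slim Lie $n$-supergroup extending $\SISO$ is given by a smooth $(n+1)$-cocycle on $\SISO$.

For Minkowski spacetime and minimal $S$, Baez and Huerta \cite{BH} used the division algebras to construct the superstring 3-cocycle $\alpha$ on $\T$ when $D=3,4,6,10$, and the 2-brane 4-cocycle $\beta$ when $D=4,5,7,11$. The main theorems of Huerta's thesis \cite[Theorems 11.1 and 11.2]{Huerta}, also found in \cite{H3,H4}, integrate these to cocycles on $\SISO$. The results are the Lie 2-supergroups $\Superstring(D-1,1)$ and the Lie 3-supergroups $\Twobrane(D-1,1)$. The thesis leaves the cohomology of a general $\T$ as an open problem, and conjectures that Lorentz-invariant 3- and 4-cocycles occur in no other dimensions \cite[Section 3.2]{Huerta}.

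Here we replace these existence theorems by a classification. The answer is governed by the number
\[ m=D-1-\frac N4 . \]
We shall prove that the Lorentz-invariant cohomology $\I^\bullet$ of $\T$ is the direct sum of three pieces:
\begin{enumerate}
\item the invariant polynomials in a spinor $\psi$, modulo those in the ideal generated by the components of $[\psi,\psi]$;
\item the line spanned by $\alpha$, present exactly when $N=2(D-2)$;
\item a space of cocycles with $m$ vector arguments and two spinor arguments, present exactly when $m$ is a positive integer.
\end{enumerate}
We give the Poincar\'e series of the first piece and the dimension of the third. All this follows from Theorem \ref{thm:cohomology}, which describes the entire cohomology of $\T$, invariant or not. We then show that for Minkowski spacetime,
\[ H^n(\SISO)\;\cong\;\I^n\;\oplus\;\vol\wedge\I^{n-D+1}, \]
where $\vol$ is the volume form of hyperbolic $(D-1)$-space. Theorem \ref{thm:main} gives the corresponding statement for any signature, with coefficients in any finite-dimensional representation of the Lorentz group.

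In low degrees everything can be counted. Up to equivalence and rescaling, Huerta's Lie 2-supergroup is the only nontrivial one in dimensions 3, 6 and 10, and his Lie 3-supergroup is the only nontrivial one in dimension 11. His other four examples belong to larger families. His conjecture holds for 3-cocycles. For 4-cocycles it fails in dimension 8 and in all dimensions $D\ge12$, with exactly four exceptions: 14, 18, 26 and 34.

\subsection{Plan of the paper}

\begin{itemize}
\item In Section \ref{sec:conformal}, we make the polynomials on $S$ into a unitary representation of the conformal algebra.
\item In Section \ref{sec:multiplets}, we find the homology of a single conformal multiplet.
\item In Section \ref{sec:cohomology}, we determine which short multiplets occur, and obtain the cohomology of $\T$.
\item In Section \ref{sec:conjecture}, we count quartic invariants of spinors and settle the conjecture.
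\item In Section \ref{sec:integrating}, we show that every cohomology class on $\SISO$ arises by integrating an invariant form.
\item In Section \ref{sec:finale}, we assemble the classification.
\end{itemize}

\subsection{Prior work}

The `brane scan' of Ach\'ucarro, Evans, Townsend and Wiltshire \cite{AETW} asks when an invariant form of a standard shape, bilinear in spinors, is closed. The condition that a form with $p$ vector arguments should have $p=m$ is their matching of bosons and fermions. De Azc\'arraga and Townsend \cite{AT} gave the scan its cohomological meaning.

The full cohomology of $\T$ has been studied one dimension at a time for $D\le11$. Brandt \cite{Brandt} found generating cocycles in this range for all signatures and all $N$. Movshev, Schwarz and Xu \cite{MSX} used computer algebra to describe the cohomology as a representation, for minimal $S$ and for reductions from dimensions 10 and 11, and they also treated the Poincar\'e superalgebra. Eager, Saberi and Walcher \cite{ESW} studied the varieties $[\psi,\psi]=0$, and Cremonini, Grassi, Noris and Ravera \cite{CGNR} searched for invariant cocycles using Poincar\'e series. Recently Giotopoulos, Sati and Schreiber \cite{GSS} determined the invariant cochains up to homotopy for $N=32$ and $D\le11$. Our results overlap with these works when $D \leq 11$, and the cocycles in Table \ref{tab:scan} are known. To our knowledge, the formula valid for all $D$ and $N$, its proof, the resolution of the conjecture and the classification for the supergroup are new.

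Several tools are borrowed. That conformal algebras embed in symplectic algebras through their spinors is familiar in physics \cite{vHVP,DFLV}. The unitarity bounds of Section \ref{sec:multiplets} belong to the classification by Enright, Howe and Wallach \cite{EHW} and Jakobsen \cite{Jakobsen}, and we derive them by the Casimir argument found in Minwalla \cite{Minwalla}. The homology of unitary highest weight modules is due to Enright \cite{Enright}, and Enright and Willenbring \cite{EW} applied it to classical dual pairs. We include a direct proof of the case we need. Section \ref{sec:integrating} adapts the arguments of van Est \cite{vanEst} and Dupont \cite{Dupont} to a supergroup.

\section{Conformal symmetry from supertranslations}\label{sec:conformal}

\subsection{Vectors and spinors}

Let $V$ be a real vector space of dimension $D\ge3$ with a nondegenerate symmetric form $g$ of any signature. We write $\Spin(V)$ for the identity component of its spin group. Let $S$ be a \define{spinor representation}, meaning a module of the even Clifford algebra of $V$, of finite dimension $N>0$. Fix an equivariant symmetric bracket
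\[ [-,-]\colon\Sym^2S\to V \]
which is \define{nondegenerate}: $[\psi,S]=0$ only for $\psi=0$. The \define{supertranslation algebra} $\T$ has even part $V$, odd part $S$, and no other nonzero brackets.

Nondegeneracy costs nothing. For any nonzero bracket, the radical $S_0\subseteq S$ has an invariant complement, so it splits off from $\T$ and only contributes a tensor factor $\Sym\, S_0^*$ to the cohomology.

Cohomology and invariants commute with complexification, so \emph{until Section \ref{sec:integrating} we work over $\C$}, keeping the same letters. Choose an orthonormal basis $e_1,\dots,e_D$ of $V$, and define $X_{ab}\in\so(V)$ by
\[ X_{ab}e_c=\delta_{bc}e_a-\delta_{ac}e_b. \]

Put $r=\lfloor D/2\rfloor$. Weights of $\so(V)$ are $r$-tuples with all entries in $\Z$ or all in $\Z+\half$. We call the first entry the \define{boost weight}. A weight $\lambda$ is dominant when $\lambda_1\ge\dots\ge\lambda_{r-1}\ge|\lambda_r|$, with $\lambda_r\ge0$ if $D$ is odd. We write $F_\lambda$ for the irreducible representation with this highest weight. We use three standard facts.
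\begin{itemize}
\item The product $V\otimes F_\lambda$ contains one copy of $F_\mu$ for each dominant $\mu$ obtained by adding $\pm1$ to one entry of $\lambda$. When $D$ is odd and $\lambda_r>0$, it also contains one copy of $F_\lambda$. It has no other summands.
\item The Casimir element $-\sum_{a<b}X_{ab}^2$ acts on $F_\lambda$ by $\Cas(\lambda)=\sum_i\lambda_i(\lambda_i+D-2i)$.
\item The largest boost weight in $F_\lambda$ is $\lambda_1$. The vectors with this boost weight form the irreducible representation of $\so(D-2)$ with highest weight $(\lambda_2,\dots,\lambda_r)$.
\end{itemize}

The representation $S$ is a sum of copies of the spin representation $\Sigma$ when $D$ is odd, and of the half-spin representations $\Sigma_\pm$ when $D$ is even. All its weights have the form $(\pm\half,\dots,\pm\half)$. We recall the tensor squares; see \cite{Deligne} for background. For $D=2r+1$,
\begin{equation}\label{eq:oddsquare}
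\Sigma\otimes\Sigma=\bigoplus_{k=0}^r\Lambda^kV,\qquad \Lambda^kV\subseteq\Sym^2\Sigma\iff r-k\equiv0,3 \pmod 4 .
\end{equation}
For $D=2r$, write $\Lambda^rV=\Lambda^r_+V\oplus\Lambda^r_-V$. Then
\begin{equation}\label{eq:evensquare}
\begin{aligned}
\Sym^2\Sigma_\pm&=\Lambda^r_\pm V\oplus\Lambda^{r-4}V\oplus\Lambda^{r-8}V\oplus\cdots,\\
\Lambda^2\Sigma_\pm&=\Lambda^{r-2}V\oplus\Lambda^{r-6}V\oplus\cdots,\\
\Sigma_+\otimes\Sigma_-&=\Lambda^{r-1}V\oplus\Lambda^{r-3}V\oplus\cdots .
\end{aligned}
\end{equation}
Looking for $V$ in these formulas, we see that a nondegenerate bracket amounts to nondegenerate symmetric forms, symplectic forms, or a perfect pairing on the multiplicity spaces of $S$. So $S$ is a direct sum of \define{minimal} spinor representations:
\begin{center}
\begin{tabular}{c|ccccc}
\hline
$D \bmod 8$ & $1,3$ & $2$ & $5,7$ & $6$ & $0,4$\\
\hline
minimal $S$ & $\Sigma$ & $\Sigma_\pm$ & $\Sigma\otimes\C^2$ & $\Sigma_\pm\otimes\C^2$ & $\Sigma_+\oplus\Sigma_-$\\
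\hline
\end{tabular}
\end{center}
For minimal $S$ the bracket is unique up to scale. These are the complexifications of the irreducible real spinor representations in Minkowski signature \cite{Deligne}, and they include all the spinors used in \cite{Huerta}. For $D=3,4,\dots,12$ their dimensions are
\begin{equation}\label{eq:mindims}
2,\ 4,\ 8,\ 8,\ 16,\ 16,\ 16,\ 16,\ 32,\ 64 .
\end{equation}

\subsection{The cochain complex}

Let $\Pol=\Sym\,S^*$ be the algebra of polynomials on $S$, and define $P_a\in\Pol$ by
\[ P_a(\psi)=\half\, g([\psi,\psi],e_a). \]
The cochains on $\T$ form the space $C^\bullet(\T)=\Lambda V^*\otimes\Pol$. A \define{$(p,q)$-form} is an element of $\Lambda^pV^*\otimes\Sym^qS^*$; it has degree $p+q$. Up to a nonzero constant in each bidegree, which does not affect cohomology, the coboundary operator is
\[ d=\sum_a \iota_{e_a}\otimes P_a , \]
where $\iota$ is the interior product. It takes $(p,q)$-forms to $(p-1,q+2)$-forms, so the cohomology splits into pieces $H^{p,q}$. We write $\I^{p,q}$ for the $\so(V)$-invariant part of $H^{p,q}$, and $\I^n=\bigoplus_{p+q=n}\I^{p,q}$. The $(1,2)$-form
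\[ \alpha(A,\psi,\phi)=g([\psi,\phi],A) \]
is a nonzero multiple of $\sum_a e^a\otimes P_a$, where the $e^a$ are dual to the $e_a$.

\subsection{The conformal algebra}

We begin by putting the bracket in a normal form. Below, $z$ is a column of coordinates on $S$, $\partial$ is the corresponding column of partial derivatives, and a bar denotes complex conjugation of matrix entries.

\begin{prop}\label{prop:normal}
There are linear coordinates on $S$ in which $P_a=\half z^TB_az$, where the $B_a$ are symmetric matrices with
\[ B_a\bar B_b+B_b\bar B_a=2\delta_{ab}. \]
For $a\ne b$, the element $X_{ab}$ acts on $\Pol$ by $M_{ab}=\half z^TB_a\bar B_b\,\partial$.
\end{prop}

\begin{proof}
Let $V_c$ be the real span of the $e_a$. Choose a Hermitian inner product on $S$, antilinear in the first slot and invariant under the compact group $\Spin(V_c)$. For $v\in V_c$, define an antilinear operator $J_v$ by
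\[ \langle J_v\psi,\phi\rangle=g([\psi,\phi],v). \]
The expression $J_vJ_w+J_wJ_v$ extends to an equivariant linear map $\Sym^2V\to\End(S)$. The traceless part of $\Sym^2V$ is irreducible and contains a vector of boost weight 2, while $\End(S)$ contains none. So the map kills this part, and
\[ J_vJ_w+J_wJ_v=2g(v,w)\,Q \]
for an invariant operator $Q$.

For every unit vector $v \in V_c$ we have $Q=J_v^2$. Thus $Q$ commutes with all the $J_v$, and the symmetry of the bracket gives $\langle Q\psi,\psi\rangle=\|J_v\psi\|^2$. By nondegeneracy, $Q$ is positive definite. Replacing the inner product by $\langle Q^{1/2}-,-\rangle$ replaces $J_v$ by $Q^{-1/2}J_v$, so we may assume $Q=1$. In orthonormal coordinates $J_{e_a}\psi=\bar B_a\bar\psi$, and the first claim follows.

Now let $\sigma$ be the given action of $\so(V_c)$ on $S$. Since the $J_v$ satisfy the Clifford relations, the formula $\sigma'(X_{ab})=\half J_{e_a}J_{e_b}=\half\bar B_aB_b$ defines a second action, which also makes $S$ a spinor representation. Both actions satisfy
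\[ [\sigma(X),J_v]=J_{Xv}=[\sigma'(X),J_v]. \]
So $\tau=\sigma-\sigma'$ commutes with the $J_v$, hence with $\sigma'$, and is therefore itself an action. If $\tau$ had a nonzero highest weight $\nu$, then $\sigma=\sigma'+\tau$ would have a vector of boost weight $\half+\nu_1>\half$. This is impossible, so $\sigma=\sigma'$. The induced action on polynomials is $-z^T\sigma(X_{ab})^T\partial=M_{ab}$.
\end{proof}

Give $\Pol$ the Fock inner product, for which $\|1\|=1$ and $\partial_i$ is adjoint to multiplication by $z_i$. The adjoint of multiplication by $P_a$ is $P_a^*=\half\partial^T\bar B_a\partial$. Set $M_{aa}=0$, and define the \define{energy}
\[ E=\half z^T\partial+\frac N4 . \]
Thus polynomials of degree $q$ have energy $q/2+N/4$.

\begin{prop}\label{prop:conformal}
The operators $P_a$, $P_a^*$, $M_{ab}$ and $E$ define a representation of the conformal algebra $\so(D+2)$ on $\Pol$, and their span is closed under adjoints. In particular,
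\begin{equation}\label{eq:commutator}
[P_a^*,P_b]=2\delta_{ab}E-2M_{ab},\qquad [M_{ab},P_c]=\delta_{bc}P_a-\delta_{ac}P_b .
\end{equation}
\end{prop}

\begin{proof}
The product rule gives $[P_a^*,P_b]=z^TB_b\bar B_a\partial+\half\mathrm{tr}(B_b\bar B_a)$. For $a=b$ this is $2E$. For $a\ne b$ the trace is twice that of $X_{ab}$ on $S$, which vanishes because $\so(V)$ is semisimple, and we get $-2M_{ab}$. The second relation expresses the equivariance of the bracket.

Taking adjoints shows that $M_{ab}^*=-M_{ab}$, and that the second relation also holds for the $P_c^*$. Clearly $[P_a,P_b]=[P_a^*,P_b^*]=[E,M_{ab}]=0$, while $[E,P_a]=P_a$ and $[E,P_a^*]=-P_a^*$. These are the standard relations of $\so(D+2)$.
\end{proof}

Call a polynomial \define{primary} if every $P_a^*$ kills it. The primaries form the orthogonal complement of the ideal $(P_1,\dots,P_D)$, so those of degree $q$ form a representation isomorphic to $H^{0,q}$. Write them as an orthogonal direct sum of irreducible representations $F$ of $\so(V)$, each of a single degree. We call
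\[ L=\C[P_1,\dots,P_D]\,F \]
the \define{multiplet} generated by $F$. It has \define{type $(\Delta,\lambda)$} if $F\cong F_\lambda$ and $F$ has energy $\Delta$.

\begin{prop}\label{prop:split}
Each multiplet is a subrepresentation for the conformal algebra, and $\Pol$ is the direct sum of the multiplets. Hence $C^\bullet(\T)$ is the direct sum of the subcomplexes $\Lambda V^*\otimes L$.
\end{prop}

\begin{proof}
The first claim follows from the commutation relations. We have $L=F+\sum_aP_aL$, so $L$ is orthogonal to every other summand $F'$ of the primaries. Since the conformal algebra is closed under adjoints, $L$ is then orthogonal to the multiplet generated by $F'$. The multiplets span $\Pol$ by induction on degree.
\end{proof}

\section{Conformal multiplets and their homology}\label{sec:multiplets}

Fix a multiplet $L$ of type $(\Delta,\lambda)$, and let $L_j$ be its subspace of energy $\Delta+j$. Note that $\Delta>0$. We want the homology $H_p(L)$ of the complex $\Lambda V^*\otimes L$ at the term $\Lambda^pV^*\otimes L$.

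\subsection{The unitarity bounds}

The \define{height} $h=h(\lambda)$ is the number of indices $i$ with $|\lambda_i|=\lambda_1$. Define
\[
\Delta_0(\lambda)=
\begin{cases}
(D-2)/2 & \text{if }\lambda_1=0,\\
(D-1)/2 & \text{if }\lambda_1=\half,\\
\lambda_1+D-1-h & \text{if }\lambda_1\ge1 .
\end{cases}
\]
When $\lambda_1\ge1$ and $1\le p\le h$, let $\lambda^{(p)}$ be the dominant weight obtained by moving each of the entries $\lambda_{h-p+1},\dots,\lambda_h$ one unit towards zero. When $\lambda_1=\half$, let $\lambda^{(1)}$ be $\lambda$ itself if $D$ is odd, and $\lambda$ with its last sign reversed if $D$ is even. In both cases $F_{\lambda^{(1)}}$ occurs exactly once in $V\otimes F_\lambda$.

\begin{prop}\label{prop:bound}
We have $\Delta\ge\Delta_0(\lambda)$. If $\lambda\ne0$, equality holds exactly when $F_{\lambda^{(1)}}$ does not occur in $L_1$. If $\lambda=0$, equality holds exactly when $\sum_aP_a^2$ kills $L_0$.
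\end{prop}

\begin{proof}
Consider the equivariant surjection $V\otimes L_0\to L_1$ sending $u=\sum_a e_a\otimes f_a$ to $\sum_aP_af_a$. By \eqref{eq:commutator},
\[ \Big\|\sum_aP_af_a\Big\|^2=\langle u,(2\Delta-2\Omega)u\rangle,\qquad \Omega=\sum_{a<b}X_{ab}\otimes M_{ab}. \]
On the summand $F_\mu$ of $V\otimes L_0$, the operator $-2\Omega$ acts by $\Cas(\mu)-\Cas(\lambda)-(D-1)$. Take $\mu=\lambda^{(1)}$. Then $\Cas(\mu)-\Cas(\lambda)$ is $0$ if $\lambda_1=\half$, and $1-2\lambda_1-D+2h$ if $\lambda_1\ge1$. Either way, the squared norm is $2(\Delta-\Delta_0(\lambda))\|u\|^2$. This proves the claim for $\lambda\ne0$.

If $\lambda=0$, let $f$ span $L_0$. Then \eqref{eq:commutator} gives
\[ P_a^*\sum_bP_b^2f=\big(2(\Delta+1)-2(D-1)+2\Delta\big)P_af=4\big(\Delta-\Delta_0(0)\big)P_af . \]
Since $\|P_af\|^2=2\Delta\|f\|^2$, we get $\|\sum_bP_b^2f\|^2=8D\Delta\,(\Delta-\Delta_0(0))\,\|f\|^2$.
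\end{proof}

We call $L$ \define{short} if $\Delta=\Delta_0(\lambda)$. The simplest example is already informative. The constant polynomial $1$ is primary, of energy $N/4$. So
\begin{equation}\label{eq:Nbound}
N\ge2(D-2),
\end{equation}
with equality exactly when $[\psi,\psi]$ is a null vector for all $\psi$. This is the `3-$\psi$'s rule' of \cite{Huerta}, together with its converse.

\subsection{The homology of a multiplet}

Identify $V^*$ with $V$ and give it energy 1, so that $d$ preserves energy.

\begin{prop}\label{prop:homology}
If $L$ is not short, then $H_p(L)=0$ for all $p\ge1$. If $L$ is short, the nonzero $H_p(L)$ with $p\ge1$ are as follows.
\begin{enumerate}
\item If $\lambda=0$, then $H_1(L)\cong\C$, with energy $\Delta+2$.
\item If $\lambda_1=\half$, then $H_1(L)\cong F_{\lambda^{(1)}}$, with energy $\Delta+1$.
\item If $\lambda_1\ge1$, then $H_p(L)\cong F_{\lambda^{(p)}}$, with energy $\Delta+p$, for $1\le p\le h$.
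\end{enumerate}
\end{prop}

We use the theorem of Casselman and Osborne \cite{CO}, in the following form. Let $\mathfrak u^-\oplus\mathfrak l\oplus\mathfrak u^+$ be a complex semisimple Lie algebra, where $\mathfrak l\oplus\mathfrak u^+$ is a standard parabolic subalgebra, and let $\rho$ be half the sum of the positive roots. Let $L$ be a highest weight module with highest weight $\xi$. If $\xi'$ is the highest weight of an irreducible $\mathfrak l$-constituent of $H_p(\mathfrak u^-,L)$, then $\xi'+\rho$ lies in the Weyl orbit of $\xi+\rho$.

For us, $\mathfrak u^-$ is spanned by the $P_a$ and $\mathfrak u^+$ by the $P_a^*$, while $\mathfrak l=\C E\oplus\so(V)$. Then $H_p(\mathfrak u^-,L)=H_p(L)$, and
\[ \xi=(-\Delta,\lambda_1,\dots,\lambda_r),\qquad \rho=(\tfrac D2,\tfrac D2-1,\dots,\tfrac D2-r). \]

\begin{proof}
We first find the representations that could occur. Suppose $F_\mu$ occurs in $H_p(L)$ with energy $\Delta+n$, where $n\ge p\ge1$. For $1\le i\le r$, put
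\[ x_0=\Delta-\tfrac D2,\quad x_i=\lambda_i+\tfrac D2-i,\qquad y_0=x_0+n,\quad y_i=\mu_i+\tfrac D2-i . \]
By the theorem just quoted, the lists $|x_0|,\dots,|x_r|$ and $|y_0|,\dots,|y_r|$ agree up to order. When $D$ is even we also have $x_0\cdots x_r=y_0\cdots y_r$. Dominance gives $x_1>\dots>x_{r-1}>|x_r|$ and $x_1>0$, with $x_r>0$ when $D$ is odd. The same holds for the $y_i$. Proposition \ref{prop:bound} says that
\[ x_0\ge-1\ \text{ if }\lambda=0,\qquad x_0\ge-\half\ \text{ if }\lambda_1=\half,\qquad x_0\ge|x_h|-1\ge0\ \text{ if }\lambda_1\ge1, \]
and that $x_0$ takes its least allowed value exactly when $L$ is short. In particular $y_0\ge0$.

Suppose first that $y_0=|x_0|$. Then $x_0=-n/2$, and $|y_i|=|x_i|$ for $i\ge1$, so $\mu$ equals $\lambda$ up to the sign of its last entry. If $n=2$, then $\lambda=\mu=0$ and $L$ is short. Otherwise $n=1$ and $\lambda_1\le\half$, and $F_\mu$ lies in $V\otimes F_\lambda$. This forces $\lambda_1=\half$ and $\mu=\lambda^{(1)}$, and again $L$ is short.

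Now suppose $y_0\ne|x_0|$. Then $y_0=|x_i|$ for some $i\ge1$, and the list $|y_1|,\dots,|y_r|$ is obtained from $|x_1|,\dots,|x_r|$ by replacing $|x_i|$ with $|x_0|$ and reordering. Since this list has no repetitions,
\begin{equation}\label{eq:distinct}
|x_0|\notin\{|x_1|,\dots,|x_r|\},\qquad x_0<x_1,\qquad x_0\equiv x_1 \pmod{\Z}.
\end{equation}
If $\lambda_1\le\half$, the numbers $|x_1|,\dots,|x_r|$ exhaust the elements of $x_1+\Z$ in the interval $[0,x_1]$, except that $0$ is missing when $D$ is odd and $\lambda_1=\half$. But $|x_0|$ is such an element, since $-1\le x_0<x_1$ and $x_1$ is a positive element of $\half\Z$. So $D$ is odd and $x_0=0$, contradicting $y_r>0$.

Hence $\lambda_1\ge1$. The numbers $|x_1|,\dots,|x_h|$ decrease in steps of 1, so \eqref{eq:distinct} forces $x_0=|x_h|-1$. That is, $L$ is short. For $k>h$ we have $|x_k|<x_0$, so $i\le h$ and $n=h+1-i$. Thus $|y_k|=|x_k|-1$ for $i\le k\le h$, while $|y_k|=|x_k|$ for the other $k\ge1$. If $D$ is even and $y_r\ne0$, the equality of products shows that $y_r$ and $x_r$ have the same sign. Therefore $n\le h$ and $\mu=\lambda^{(n)}$.

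So only the representations and energies in the statement can occur, and only for short $L$. To finish, we show that each of them appears exactly once in the entire complex, in the stated degree. It must then survive in homology. The part of the complex with energy $\Delta+n$ is
\[ \Lambda^nV\otimes L_0\to\Lambda^{n-1}V\otimes L_1\to\dots\to L_n . \]
In case 1, we have $L_1\cong V$, so $V\otimes L_1$ has one invariant. There is none in $\Lambda^2V\otimes L_0$. There is none in $L_2$ either, since $L_2$ is a quotient of $\Sym^2V \otimes L_0$ and $\sum_a P_a^2$ kills $L_0$. Case 2 is immediate from Proposition \ref{prop:bound}.

In case 3, write $|\lambda|=\sum_i|\lambda_i|$, so that $|\lambda^{(n)}|=|\lambda|-n$. Tensoring with $V$ lowers this quantity by at most 1. So a copy of $F_{\lambda^{(n)}}$ in $V^{\otimes n}\otimes F_\lambda$ comes from a chain of dominant weights in which the entries numbered $h-n+1,\dots,h$ are moved towards zero one at a time. Dominance forces the chain to begin with $\lambda^{(1)}$. By Proposition \ref{prop:bound}, $F_{\lambda^{(n)}}$ therefore does not occur in $V^{\otimes(n-1)}\otimes L_1$. For $p<n$, the space $\Lambda^pV\otimes L_{n-p}$ is a quotient of this one, so it does not occur there either.

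It remains to see that it occurs once in $\Lambda^nV\otimes F_\lambda$. By the Brauer--Klimyk formula, its multiplicity is a signed count of the weights $\nu$ of $\Lambda^nV$ for which $(x_1,\dots,x_r)+\nu$ is conjugate to $(y_1,\dots,y_r)$ under the Weyl group of $\so(V)$. A weight $\nu$ has at most $n$ nonzero entries, each $\pm1$, and here it must lower $\sum_{i\ge1}|x_i|$ by $n$. So it lowers the absolute values of $n$ entries by 1 each. The result is still dominant, and hence equals $(y_1,\dots,y_r)$. Thus only $\nu=\lambda^{(n)}-\lambda$ contributes, with a positive sign, and this weight has multiplicity one in $\Lambda^nV$.
\end{proof}

\section{Supertranslation algebras and their cohomology}\label{sec:cohomology}

\subsection{The short multiplets}

We have no need to decompose all of $\Pol$, since only the short multiplets matter. A polynomial of degree $q$ has boost weight at most $q/2$. The key fact is that short multiplets attain this maximum.

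\begin{prop}\label{prop:leading}
If a short multiplet of type $(\Delta,\lambda)$ is generated in degree $q$, then $\lambda_1=q/2$.
\end{prop}

\begin{proof}
Let $F$ generate the multiplet, let $f\in F$ be a highest weight vector, and suppose $\lambda_1<q/2$. Take weight vectors of $S^*$ as variables. Then $f$ involves some variable $\zeta$ of boost weight $-\half$, so $\partial f/\partial\zeta$ is nonzero and has boost weight $\lambda_1+\half$.

The operators $P_a^*$ have constant coefficients, so derivatives of primaries are primary. Differentiation is thus an equivariant map from $S\otimes F$ to the primaries of degree $q-1$, and its image has a summand $F_\mu$ with $\mu_1\ge\lambda_1+\half$. Every highest weight in $S\otimes F$ is $\lambda$ plus a weight of $S$, so
\[ \mu=\lambda+(\half,\pm\half,\dots,\pm\half). \]

We claim that $\Delta_0(\mu)\ge\Delta_0(\lambda)+\half$. For $\lambda=0$ this is clear. For $\lambda_1=\half$, we have $\Delta_0(\mu)=D-h(\mu)\ge D/2$. For $\lambda_1\ge1$, any entry with $|\lambda_i|<\lambda_1$ gives $|\mu_i|<\mu_1$, so $h(\mu)\le h(\lambda)$, and the claim follows.

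Now apply Proposition \ref{prop:bound} to a multiplet of type $(\Delta-\half,\mu)$. It gives $\Delta\ge\Delta_0(\lambda)+1$, so the original multiplet was not short.
\end{proof}

Primaries of maximal boost weight are easy to count. Let $U\subseteq S^*$ be the subspace of boost weight $\half$, the space of \define{light-cone spinors}. It is a spinor representation of $\so(D-2)$ of dimension $N/2$. For a dominant weight $\lambda$, put $q=2\lambda_1$ and define
\[ u_\lambda=[\Sym^qU:(\lambda_2,\dots,\lambda_r)]-[\Sym^{q-2}U:(\lambda_2,\dots,\lambda_r)], \]
where the brackets denote the multiplicity of the irreducible representation of $\so(D-2)$ with the given highest weight. When $D=4$ these are weight multiplicities, and when $D=3$ they are dimensions.

\begin{prop}\label{prop:count}
The multiplicity of $F_\lambda$ among the primaries of degree $q=2\lambda_1$ is $u_\lambda$.
\end{prop}

\begin{proof}
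This multiplicity is that of $(\lambda_2,\dots,\lambda_r)$ in the subspace of $H^{0,q}$ of boost weight $q/2$. The polynomials of degree $q$ and boost weight $q/2$ form $\Sym^qU$. The span of the $P_a$ is a copy of $V$, and its elements of boost weight 1 are the multiples of a single nonzero $\so(D-2)$-invariant quadric $P_+\in\Sym^2U$. So the subspace in question is $\Sym^qU/P_+\Sym^{q-2}U$.
\end{proof}

\subsection{The cohomology}

\begin{thm}\label{thm:cohomology}
Let $\T$ be any supertranslation algebra with $D\ge3$ and nondegenerate bracket, and put $m=D-1-N/4$. As a representation of $\so(V)$, the sum of the groups $H^{p,q}$ with $p\ge1$ consists of the following pieces and no others.
\begin{enumerate}
\item If $N=2(D-2)$: a copy of $S$ in bidegree $(1,1)$, and the line spanned by $\alpha$ in bidegree $(1,2)$.
\item If $m$ is a positive integer: $u_\lambda$ copies of $F_{\lambda^{(p)}}$ in bidegree $(p,2\lambda_1)$, for each $1\le p\le m$ and each dominant weight $\lambda$ with $\lambda_1\ge1$ and $h(\lambda)=m$.
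\end{enumerate}
The remaining groups $H^{0,q}$ are determined by the identity
\begin{equation}\label{eq:euler}
\sum_{p,q}(-1)^p\,t^{2p+q}\,\mathrm{tr}(\gamma\,|\,H^{p,q})=\frac{\det(1-t^2\gamma\,|\,V)}{\det(1-t\gamma\,|\,S^*)},\qquad\gamma\in\Spin(V).
\end{equation}
\end{thm}

\begin{proof}
By Propositions \ref{prop:split} and \ref{prop:homology}, we need only list the short multiplets. By Proposition \ref{prop:leading} they have $\Delta=\lambda_1+N/4$.

For $\lambda_1=0$ or $\half$, the equation $\Delta=\Delta_0(\lambda)$ reads $N=2(D-2)$. The corresponding primaries are the constants and the linear polynomials $S^*$. The constants contribute the invariant $\sum_ae^a\otimes P_a$. The linear polynomials contribute $S^*$ with its chiralities reversed, and this is $S$. Indeed, for odd $D$ we have $S^*\cong S$. For even $D$, the map $V\otimes S\to S^*$ given by the bracket reverses chirality, and it is invertible on $e_a\otimes S$ by Proposition \ref{prop:normal}.

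For $\lambda_1\ge1$, the equation $\Delta=\Delta_0(\lambda)$ reads $h(\lambda)=m$. There are $u_\lambda$ such multiplets by Proposition \ref{prop:count}. The homology $H_p(L)$ of each has energy $\Delta+p$, so it lies in $\Lambda^pV^*\otimes L_0$, which has bidegree $(p,2\lambda_1)$.

Finally, $d$ preserves $2p+q$, and \eqref{eq:euler} is the equivariant Euler characteristic of $C^\bullet(\T)$.
\end{proof}

For example, take $D=10$ and $N=16$, so $m=5$. By triality, $\Sym^qU/P_+\Sym^{q-2}U$ is irreducible, and for one choice of chirality the only weights that contribute are $\lambda=(\frac q2,\dots,\frac q2)$. The five series $\lambda^{(1)},\dots,\lambda^{(5)}$, along with the two extra pieces, are those found by computer in \cite[Section 2]{MSX}.

\subsection{The invariant cohomology}

When $m$ is a positive integer, we define the space of \define{brane cocycles} to be $\B=\I^{m,2}$. Otherwise we set $\B=0$.

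\begin{thm}\label{thm:scan}
The invariant cohomology of $\T$ is
\[
\I^\bullet=\big(\Pol/(P_1,\dots,P_D)\big)^{\so(V)}\;\oplus\;\B\;\oplus\;
\begin{cases}\C\alpha&\text{if }N=2(D-2),\\ 0&\text{otherwise.}\end{cases}
\]
The last two summands vanish unless $N\le4(D-2)$, and Table \ref{tab:scan} lists all the cases where this inequality holds. If $m\ge2$, then $\B$ is the space of all invariant $(m,2)$-forms. The first summand has Poincar\'e series
\begin{equation}\label{eq:molien}
\sum_q t^q\dim\I^{0,q}=\int\frac{\det(1-t^2\gamma\,|\,V)}{\det(1-t\gamma\,|\,S^*)}\,d\gamma\;+\;\delta_{N,2(D-2)}\,t^4\;-\;(-1)^m(\dim\B)\,t^{2m+2},
\end{equation}
where the integral is the average over the compact group $\Spin(D)$, and the last term is omitted if $\B=0$.
\end{thm}

\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{ccccccc}
\hline
$D$&$N$&$S$&$m$&$\dim\B$&$\alpha$ closed?\\
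\hline
3&2&$\Sigma$&$3/2$&0&yes\\
3&4&$2\Sigma$&1&2&no\\
4&4&$\Sigma_+\oplus\Sigma_-$&2&2&yes\\
4&8&$2\Sigma_+\oplus2\Sigma_-$&1&3&no\\
5&8&$2\Sigma$&2&3&no\\
6&8&$2\Sigma_\pm$&3&3&yes\\
6&16&$4\Sigma_\pm$&1&5&no\\
6&16&$2\Sigma_+\oplus2\Sigma_-$&1&1&no\\
7&16&$2\Sigma$&2&1&no\\
8&16&$\Sigma_+\oplus\Sigma_-$&3&1&no\\
9&16&$\Sigma$&4&1&no\\
10&16&$\Sigma_\pm$&5&1&yes\\
10&32&$2\Sigma_\pm$&1&2&no\\
10&32&$\Sigma_+\oplus\Sigma_-$&1&1&no\\
11&32&$\Sigma$&2&1&no\\
\hline
\end{tabular}
\caption{All supertranslation algebras with $H^{p,q}\neq0$ for some $p\ge1$.}\label{tab:scan}
\end{center}
\end{table}

\begin{proof}
We look for trivial representations in part 2 of Theorem \ref{thm:cohomology}. We have $\lambda^{(p)}=0$ exactly when $\lambda$ has $p$ entries of absolute value 1 and the rest zero. Then $p=h(\lambda)=m$ and $q=2$, and $F_\lambda$ ranges over the irreducible summands of $\Lambda^mV$. Note that $m\le D/2$ by \eqref{eq:Nbound}. When $N=2(D-2)$ we have $m=D/2>1$, so $\alpha$ never lies in the same bidegree as these classes. This proves the decomposition.

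The primaries of degree 2 form $\Sym^2S^*/V$. So when $m$ is a positive integer,
\[ \dim\B=\dim\Hom_{\so(V)}(\Lambda^mV,\Sym^2S^*)-\delta_{m,1}. \]
For $m\ge2$ this equals the dimension of the space of invariant $(m,2)$-forms, so they are all closed and no nonzero one is exact.

Either $m\ge1$ or $N=2(D-2)$ implies $N\le4(D-2)$. This is impossible for $D\ge13$, where $N\ge2^{\lfloor(D-1)/2\rfloor}>4(D-2)$. For $D\le12$, the list \eqref{eq:mindims} gives the rows of the table. The values of $\dim\B$ follow from \eqref{eq:oddsquare}, \eqref{eq:evensquare} and
\begin{equation}\label{eq:cauchy}
\Sym^2(\Sigma\otimes\C^w)=(\Sym^2\Sigma\otimes\Sym^2\C^w)\oplus(\Lambda^2\Sigma\otimes\Lambda^2\C^w).
\end{equation}
Averaging \eqref{eq:euler} over the compact group gives \eqref{eq:molien}.
\end{proof}

So the brane scan misses no class with a vector argument. None lies beyond eleven dimensions, and none has more than two spinor arguments. There is also a geometric consequence.

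\begin{cor}
The variety $\{\psi\in S:[\psi,\psi]=0\}$ has codimension $D-\max(0,\lfloor m\rfloor)$. In particular, $P_1,\dots,P_D$ is a regular sequence if and only if $N>4(D-2)$.
\end{cor}

\begin{proof}
The complex $C^\bullet(\T)$ is the Koszul complex of the $P_a$. So the codimension is $D$ minus the largest $p$ for which $H^{p,\bullet}\ne0$ \cite[Theorem 1.6.17]{BrunsHerzog}. By Theorems \ref{thm:cohomology} and \ref{thm:scan}, this $p$ is $\max(0,\lfloor m\rfloor)$.
\end{proof}

\section{An application: Lorentz-invariant 3- and 4-cocycles}\label{sec:conjecture}

The element $-1\in\Spin(V)$ acts on $(p,q)$-forms by $(-1)^q$, and $H^{p,0}=0$ for $p\ge1$. Therefore
\[ \I^1=0,\qquad\I^3=\I^{1,2},\qquad\I^4=\I^{2,2}\oplus\I^{0,4}. \]
Theorem \ref{thm:scan} gives $\I^{1,2}$ and $\I^{2,2}$. Since there are no invariant $(2,0)$-forms, the remaining piece has dimension
\begin{equation}\label{eq:I04}
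\dim\I^{0,4}=\dim(\Sym^4S)^{\so(V)}-\dim\Hom_{\so(V)}(\Sym^2S,V)+\dim\I^{1,2}.
\end{equation}
So we must count quartic invariants of spinors. The answer comes from the rotation group of a cube. Define integers $a_r$, $b_r$, $c_r$ by
\[
\sum_r a_rt^r=\frac{1+t^9}{(1-t^4)(1-t^6)},\quad
\sum_r b_rt^r=\frac{t^2+t^4+t^5+t^7}{(1-t^4)(1-t^6)},\quad
\sum_r c_rt^r=\frac{t^3+t^6}{(1-t^4)(1-t^6)},
\]
and put
\[ f_r(w)=a_r\binom{w+3}4+b_r\,\frac{w^2(w^2-1)}{12}+c_r\binom w4 . \]

\begin{prop}\label{prop:quartic}
If $D=2r+1$ and $S=\Sigma\otimes\C^w$, then $(\Sym^4S)^{\so(V)}$ has dimension $f_r(w)+f_{r+1}(w)$. If $D=2r$ and $S=(\Sigma_+\otimes\C^{w})\oplus(\Sigma_-\otimes\C^{w'})$, it has dimension
\[ f_r(w)+f_r(w')+\Big(\Big\lfloor\frac r4\Big\rfloor+\epsilon\Big)\binom{w+1}2\binom{w'+1}2+\Big\lfloor\frac{r+2}4\Big\rfloor\binom w2\binom{w'}2, \]
where $\epsilon=1$ for odd $r$ and $\epsilon=0$ for even $r$.
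\end{prop}

\begin{proof}
Realize $\Sigma_+$ and $\Sigma_-$ for $\so(2r)$ as the even and odd parts of $\Lambda\C^r$. Then $(\Sigma_+\oplus\Sigma_-)^{\otimes4}=\Lambda(\C^4\otimes\C^r)$. Skew Howe duality \cite[Section 3.8]{Howe} says that $\Or(4)$ commutes with $\so(2r)$ on this space, and that
\[ \Lambda(\C^4\otimes\C^r)\cong\bigoplus_\kappa\,[\kappa]\otimes F_{(2-\kappa'_r,\,\dots,\,2-\kappa'_1)} . \]
Here $\kappa$ runs over Young diagrams with at most $r$ columns, whose column lengths $\kappa'_j$ satisfy $\kappa'_1+\kappa'_2\le4$, and $[\kappa]$ is the corresponding irreducible representation of $\Or(4)$. In particular, the $\so(2r)$-invariants form the representation $[r,r]$ with two rows of length $r$.

Let $Z\subset\Or(4)$ be the group of diagonal sign matrices. Its fixed space is $\Sigma_+^{\otimes4}$, on which the permutation matrices act by permuting the four factors. So, as representations of the symmetric group $S_4$,
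\[ (\Sigma_+^{\otimes4})^{\so(2r)}\cong Y_r,\qquad\text{where }Y_r=[r,r]^Z . \]
For $D=2r+1$, the representation $\Sigma$ is the restriction of $\Sigma_+$ from $\so(2r+2)$. An irreducible representation of $\so(2r+2)$ has an $\so(2r+1)$-invariant only when its highest weight is $(k,0,\dots,0)$, and then it has exactly one. Here $k=0,1,2$ occur, paired with $[r+1,r+1]$, $[r+1,r]$ and $[r,r]$. The element $-1\in Z$ acts as $-1$ on the second of these. Hence
\[ (\Sigma^{\otimes4})^{\so(2r+1)}\cong Y_{r+1}\oplus Y_r . \]

Next we compute $Y_r$ for $r\ge1$. Under $\SO(4)$, the representation $[r,r]$ is the sum of the harmonic polynomials of degree $r$ on the self-dual and on the anti-self-dual 2-forms. Reflections exchange the two summands. So $Y_r$ projects isomorphically onto the $(Z\cap\SO(4))$-invariants in the first. Use the basis
\[ e_{12}+e_{34},\qquad e_{13}+e_{42},\qquad e_{14}+e_{23} \]
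of self-dual forms, with coordinates $x,y,z$. Signed permutation matrices in $\SO(4)$ act on this basis by signed permutations of determinant 1, that is, by rotations of a cube. The subgroup $Z\cap\SO(4)$ gives all the diagonal ones. Therefore
\[ Y_r\cong\text{the degree $r$ part of }\ \frac{\C[x^2,y^2,z^2]}{(x^2+y^2+z^2)}\otimes(\C\oplus\C\,xyz). \]
The group $S_4$ acts through its quotient $S_3$, which permutes $x^2,y^2,z^2$ and acts on $xyz$ by the sign.

The first factor is a free module over its $S_3$-invariants, which are generated in degrees 4 and 6. As module generators we may take the trivial representation in degree 0, the two-dimensional irreducible representation in degrees 2 and 4, and the sign in degree 6. So these three representations occur in $Y_r$ with multiplicities $a_r$, $b_r$ and $c_r$. They correspond to the partitions $(4)$, $(2,2)$ and $(1,1,1,1)$, and Schur--Weyl duality gives
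\[ \dim\big(Y_r\otimes(\C^w)^{\otimes4}\big)^{S_4}=f_r(w). \]

This settles odd $D$. For even $D$ it accounts for the terms of $\Sym^4S$ of a single chirality, since an outer automorphism exchanges $\Sigma_+$ and $\Sigma_-$. Terms with an odd number of factors $\Sigma_-$ have no invariants, since $-1\in\Or(4)$ acts trivially on $[r,r]$. The remaining term is $\Sym^2(\Sigma_+\otimes\C^w)\otimes\Sym^2(\Sigma_-\otimes\C^{w'})$. We count its invariants with \eqref{eq:evensquare} and \eqref{eq:cauchy}, noting that $\Lambda^r_+V$ is dual to $\Lambda^r_-V$ exactly when $r$ is odd.
\end{proof}

With \eqref{eq:I04}, this gives $\dim\I^4$ for every $S$. For minimal $S$, the number of quartic invariants is
\begin{equation}\label{eq:AD}
A_D=\begin{cases}
a_r+a_{r+1}&\text{if }D\equiv1,3 \pmod 8,\\
a_r&\text{if }D\equiv2 \pmod 8,\\
5(a_r+a_{r+1})+b_r+b_{r+1}&\text{if }D\equiv5,7 \pmod 8,\\
5a_r+b_r&\text{if }D\equiv6 \pmod 8,\\
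2a_r+\lfloor r/4\rfloor&\text{if }D\equiv0,4 \pmod 8.
\end{cases}
\end{equation}
We can now say exactly how much of Huerta's conjecture is true.

\begin{thm}\label{thm:conjecture}
Let $D\ge3$.
\begin{enumerate}
\item $\I^3\ne0$ if and only if $D\in\{3,4,6,10\}$ and $N$ equals $2(D-2)$ or $4(D-2)$.
\item $\I^{2,2}\ne0$ if and only if $D\in\{4,5,7,11\}$ and $S$ is minimal.
\item Suppose $S$ is minimal. Then $\I^{0,4}=0$ for $D\in\{3,4,6,10\}$, and $\dim\I^{0,4}=A_D-1$ otherwise. Consequently,
\[ \I^4=0\iff D\in\{3,\,6,\,9,\,10,\,14,\,18,\,26,\,34\}. \]
\end{enumerate}
\end{thm}

\begin{proof}
The first two parts are read from Table \ref{tab:scan}. For the third, \eqref{eq:I04} becomes $\dim\I^{0,4}=A_D-1+\dim\I^{1,2}$. For $D=3,\dots,11$, formula \eqref{eq:AD} gives
\[ A_D=0,\ 0,\ 1,\ 0,\ 6,\ 3,\ 1,\ 0,\ 1 . \]
Together with part 2, this proves the claims for $D\le11$.

For $D\ge12$ we have $\dim\I^4=A_D-1$. Note that $a_r\ge1$ for all $r\ge6$ other than 7 and 11. This gives $A_D\ge2$ unless $D\equiv2,6\pmod8$. If $D\equiv6 \pmod 8$, then $A_{14}=b_7=1$, $A_{22}=b_{11}=2$, and $A_D\ge5$ for $D\ge30$. If $D=18+8j$, then $A_D=a_{9+4j}=\lfloor j/3\rfloor+1$, which equals 1 exactly when $D=18$, 26 or 34.
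\end{proof}

The first counterexamples can be seen directly. In dimensions 8 and 12, the bracket vanishes on $\Sigma_+\subset S$, so every exact $(0,4)$-form vanishes there too. But $\Sigma_+$ has a nonzero invariant quartic, since $a_4=a_6=1$. In dimension 8 it is the square of a quadratic form. In dimension 12 there are no invariant quadratic forms on $S$, so this class is not even a product of invariant classes of lower degree.

\section{Integrating invariant forms}\label{sec:integrating}

We now return to the real numbers. For calculus on supermanifolds we follow Deligne and Morgan \cite{DM}. As in \cite{Huerta}, formulas involving points are to be read on $A$-points, for any Grassmann algebra $A$.

The \define{supertranslation group} $T$ is the supermanifold $\T$ with the product $u\cdot u'=u+u'+\half[u,u']$. Write $G_0=\Spin(V)$, and let $G=\SISO=G_0\ltimes T$ be the \define{Poincar\'e supergroup}. Let $R$ be a finite-dimensional real representation of $G_0$, made into a super vector space by letting $-1\in G_0$ determine parity. We let $T$ act trivially on $R$. A \define{homogeneous $n$-cochain} is a $G$-equivariant map of supermanifolds $G^{n+1}\to R$. With the usual alternating coboundary $\delta$, these compute the supergroup cohomology $H^n(G,R)$.

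Choose a maximal compact subgroup $K\subset G_0$, and put
\[ X=G/K=(G_0/K)\times T, \]
with base point $o$. An element $(\gamma,t)$ of $G$ sends $(x,u)$ to $(\gamma x,\,t\cdot\gamma u)$. The symmetric space $G_0/K$ is complete, simply connected and nonpositively curved. In particular, $X$ is diffeomorphic to a super vector space.

Any points $\xi_i=(x_i,u_i)$ of $X$, for $0 \leq i \leq n$, span a \define{simplex} $[\xi_0,\dots,\xi_n]\colon\Delta^n\to X$. It sends barycentric coordinates $(s_0,\dots,s_n)$ to $(x,\sum_i s_iu_i)$, where $x$ minimizes $\sum_i s_i\,\mathrm{dist}(x,x_i)^2$. This minimum is unique and nondegenerate \cite{Karcher}, so the simplex depends smoothly on all the data. The faces of a simplex are the simplices spanned by subsets of its vertices. The construction is $G$-equivariant, because $G$ acts on $G_0/K$ by isometries and on $T$ by affine maps.

So an invariant $R$-valued $n$-form $\omega$ on $X$ gives a homogeneous cochain:
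\[ (\smallint\omega)(g_0,\dots,g_n)=\int_{[g_0o,\,\dots,\,g_no]}\omega . \]
Invariant forms are automatically even, since $-1\in K$. The cochain $\smallint \omega$ is normalized: if two consecutive vertices agree, the simplex factors through $\Delta^{n-1}$ and the integral vanishes.

A Lorentz-invariant cochain on $\T$ is a $G$-invariant form on $T$, which we may pull back to $X$. For such forms, $\smallint\omega$ is the cochain constructed in \cite[Chapters 10 and 11]{Huerta}. Indeed, the simplices used there are iterated cones along the paths $s\mapsto u\cdot\exp(sY)$. In $T$ these paths are affine lines, so those simplices are reparametrizations of ours.

\begin{prop}\label{prop:vanest}
The map $\smallint\colon\Omega^\bullet(X,R)^G\to C^\bullet(G,R)$ induces an isomorphism on cohomology.
\end{prop}

\begin{proof}
Let $\mathcal A^{i,j}$ be the space of even, $G$-invariant, $R$-valued $j$-forms on $G^{i+1}\times X$ that involve only differentials along $X$. We write its elements as families of forms $\Phi(g_0,\dots,g_i)$ on $X$. This is a double complex, with total differential $\delta+(-1)^id$. It contains $C^\bullet(G,R)$ as the 0-forms that are constant on $X$. It also contains $\Omega^\bullet(X,R)^G$, as the elements with $i=0$ that are constant on $G$. We claim that both inclusions are quasi-isomorphisms.

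Setting $g_0=1$ identifies $\mathcal A^{i,\bullet}$ with the complex of all even $R$-valued forms on $X$ with parameters in $G^i$. Since $X$ is a super vector space, the Poincar\'e lemma shows that its cohomology is $C^i(G,R)$, in degree $j=0$. This proves the claim for the first inclusion.

Evaluating at $o$ identifies $\mathcal A^{i,j}$ with the $K$-equivariant maps from $G^{i+1}$ to the super vector space $\Hom(\Lambda^jT_oX,R)$. Since $K$ is an ordinary compact Lie group, we can average:
\[ (\eta\Phi)(g_0,\dots,g_{i-1})=\int_K\Phi(k,g_0,\dots,g_{i-1})\,dk . \]
This is again $K$-equivariant, and $\delta\eta+\eta\delta=1$ once we adjoin the term $i=-1$. That term is $\Hom(\Lambda^jT_oX,R)^K=\Omega^j(X,R)^G$. This proves the claim for the second inclusion.

Finally, for $\Phi\in\mathcal A^{i,j}$, define
\[ (\Theta\Phi)(g_0,\dots,g_{i+j})=\int_{[g_io,\,\dots,\,g_{i+j}o]}\Phi(g_0,\dots,g_i). \]
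Expand $\Theta\delta\Phi+(-1)^i\Theta d\Phi$ using Stokes' theorem. The last term of the first sum cancels the first term of the second, and what remains is $\delta\Theta\Phi$. So $\Theta$ is a cochain map from the total complex to $C^\bullet(G,R)$. It is the identity on $C^\bullet(G,R)$, so it is a quasi-isomorphism. Its restriction to $\Omega^\bullet(X,R)^G$ is $\smallint$.
\end{proof}

Let $\mathcal W^i$ be the space of $G_0$-invariant $i$-forms on $G_0/K$. These are all closed, since $G_0/K$ is a symmetric space.

\begin{prop}\label{prop:kunneth}
The wedge product gives an isomorphism
\[ \bigoplus_{i+j=n}\mathcal W^i\otimes\big(H^j(\T)\otimes R\big)^{G_0}\;\cong\;H^n\big(\Omega^\bullet(X,R)^G\big). \]
\end{prop}

\begin{proof}
The $T$-invariant forms on $X$ make up the tensor product of complexes $\Omega^\bullet(G_0/K)\otimes C^\bullet(\T)\otimes R$, and we want its $G_0$-invariant part. Each $C^j(\T)\otimes R$ is a finite-dimensional representation of a connected semisimple group. So $C^\bullet(\T)\otimes R$ splits equivariantly as the sum of its cohomology and a contractible complex, and we may replace it by $H^\bullet(\T)\otimes R$.

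For an irreducible summand $F$ of the latter, the complex $(\Omega^\bullet(G_0/K)\otimes F)^{G_0}$ computes the relative Lie algebra cohomology $H^\bullet(\so(V),K;F)$. By Wigner's lemma \cite[Chapter I, Section 4]{BW}, this vanishes when $F$ is finite-dimensional, irreducible and nontrivial. When $F$ is trivial, it is $\mathcal W^\bullet$.
\end{proof}

\section{All slim Lie \emph{n}-supergroups extending the Poincar\'e supergroup}\label{sec:finale}

A normalized 3-cocycle on $\SISO$ with values in $R$ serves as the associator of a slim Lie 2-supergroup. A normalized 4-cocycle serves as the pentagonator of a slim Lie 3-supergroup. By definition, all slim 2- and 3-supergroups extending $\SISO$ by $R$ arise in this way \cite[Chapter 9]{Huerta}. For general $n$, we take a \define{slim Lie $n$-supergroup extending $\SISO$ by $R$} to be specified by a normalized $(n+1)$-cocycle. Following the classification of 2-groups \cite{BaezLauda}, we call two of these \define{equivalent} when their cocycles are cohomologous, and we call one \define{trivial} when its cocycle is exact.

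Everything needed to classify them is in place:
\begin{itemize}
\item We know $H^\bullet(\T)$ as a representation of the Lorentz group.
\item We know its invariant part $\I^\bullet$, with closed formulas for the dimensions in degrees 3 and 4.
\item We know that integration carries the cohomology of invariant forms isomorphically onto that of $\SISO$, and produces normalized cocycles.
\end{itemize}
From here on, $\I^\bullet$ denotes the real invariant cohomology.

\begin{thm}\label{thm:main}
Let $V$ have any signature and any dimension $D\ge3$. Let $S$ be any spinor representation with a nondegenerate bracket, and $R$ any finite-dimensional representation of $\Spin(V)$. For every $n$, integration identifies the equivalence classes of slim Lie $n$-supergroups extending $\SISO$ by $R$ with the elements of
\[ \bigoplus_{i+j=n+1}\mathcal W^i\otimes\big(H^j(\T)\otimes R\big)^{\Spin(V)}, \]
where the complexification of $H^\bullet(\T)$ is given by Theorem \ref{thm:cohomology}. For Minkowski spacetime and $R=\R$, this space is
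\[ \I^{n+1}\;\oplus\;\vol\wedge\I^{n+2-D}, \]
where $\vol$ is the volume form on hyperbolic $(D-1)$-space and $\I^\bullet$ is given by Theorem \ref{thm:scan}.
\end{thm}

\begin{proof}
Combine Propositions \ref{prop:vanest} and \ref{prop:kunneth}. In Minkowski signature, $K=\Spin(D-1)$ and $G_0/K$ is hyperbolic space. So $\mathcal W^\bullet=(\Lambda^\bullet\R^{D-1})^{\SO(D-1)}$ is spanned by $1$ and $\vol$.
\end{proof}

\begin{thm}
For Minkowski spacetime of dimension $D\ge3$, a nontrivial slim Lie 2-supergroup extending $\SISO$ by $\R$ exists if and only if either $D=4$, or $D\in\{3,6,10\}$ and $N\le4(D-2)$.

Suppose $S$ is minimal. In dimensions 3, 6 and 10, the Lie 2-supergroup $\Superstring(D-1,1)$ is the only nontrivial one, up to equivalence and rescaling of its associator. In dimension 4, the equivalence classes form a plane, spanned by $\smallint\alpha$ and $\smallint\vol$.
\end{thm}

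\begin{proof}
The classes form $\I^3\oplus\vol\wedge\I^{4-D}$. Since $\I^1=0$, the second summand is nonzero only for $D=4$. The first is given by Table \ref{tab:scan}. The associator of $\Superstring(D-1,1)$ is $\smallint\alpha$.
\end{proof}

\begin{thm}
For Minkowski spacetime of dimension $D\ge3$ and minimal $S$, a nontrivial slim Lie 3-supergroup extending $\SISO$ by $\R$ exists if and only if
\[ D\notin\{3,\,6,\,9,\,10,\,14,\,18,\,26,\,34\}. \]
The space of equivalence classes has the following dimension, with $A_D$ as in \eqref{eq:AD}:
\begin{center}
\begin{tabular}{c|cccccccccc}
\hline
$D$&$3$&$4$&$5$&$6$&$7$&$8$&$9$&$10$&$11$&$\ge12$\\
\hline
$\dim H^4(\SISO)$&$0$&$2$&$4$&$0$&$6$&$2$&$0$&$0$&$1$&$A_D-1$\\
\hline
\end{tabular}
\end{center}
In particular, $\Twobrane(10,1)$ is the only nontrivial one in dimension 11, up to equivalence and rescaling of its pentagonator.
\end{thm}

\begin{proof}
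The classes form $\I^{2,2}\oplus\I^{0,4}\oplus\vol\wedge\I^{5-D}$. By Table \ref{tab:scan}, the first summand has dimension $2,3,1,1$ for $D=4,5,7,11$, and vanishes otherwise. By Theorem \ref{thm:conjecture}, the second has dimension 5 for $D=7$, dimension 2 for $D=8$ and dimension $A_D-1$ for $D\ge12$, and vanishes otherwise.

The third summand is a line for $D=5$. It vanishes for $D=4$ because $\I^1=0$, and for $D=3$ because there $\Sym^2S\cong V$ gives $\I^2=0$. Finally, the pentagonator of $\Twobrane(10,1)$ is $\smallint\beta$, and $\beta$ is a nonzero invariant $(2,2)$-form, so its class spans $\I^{2,2}$.
\end{proof}

\subsection{Outlook}

Two questions lie outside what we have proved. We have determined $H^{0,\bullet}$ as a graded representation, but we have not given generators and relations for its ring of invariants. We have also assumed that the supertranslations act trivially on the coefficients. Proposition \ref{prop:vanest} makes no real use of this, but the splitting into conformal multiplets does. It would be interesting to know how much of that splitting survives for coefficients such as the adjoint representation.

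\end{document}
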